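\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{contlem}{Continuity Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

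\title[Quasi-linear SPDEs without reconstruction]
{A priori bounds for quasi-linear SPDEs without reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior H\"older estimate of Otto, Sauer,
Smith and Weber for renormalized quasi-linear parabolic equations with
forcing in $C^{\alpha-2}$, for arbitrarily small $\alpha>0$. The solution is
expanded to an order slightly above two. At this order the equation is a
linear constraint on a Taylor polynomial, and no singular product has to be
reconstructed. The proof uses only Taylor's formula and the basic estimates
for the heat equation, and the resulting bound is linear in the size of the
model. A supplement removes the smallness assumption on the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the equation
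\begin{equation}\label{eq:bare}
\partial_t u-a(u)\Delta u=\xi
\end{equation}
for a function $u$ of $\x=(t,x)\in\R\times\R^d$. The coefficient $a$ is
uniformly elliptic. The forcing $\xi$ is smooth, but it stands for a
regularized noise and is controlled only in the parabolic H\"older space
$C^{\alpha-2}$, with $\alpha\in(0,1)$. The best one can hope for is a bound
on $u$ in $C^\alpha$, and such a bound does not control the product
$a(u)\Delta u$. Following Hairer \cite{Hai14}, one therefore adds a
counter-term to \eqref{eq:bare} and assumes bounds on finitely many
functions built from $\xi$, called the model.

Singular equations of this type were first treated for $\alpha>\frac23$ in
\cite{OW19,BDH19,FG19}; for approaches based on trees see
\cite{GH19,BHK}. Otto, Sauer, Smith and Weber \cite{OSSW} introduced a model
indexed by multi-indices and proved an interior estimate, with a local
counter-term, in the whole sub-critical range. Such a model is constructed in
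\cite{LOTT}. The proof in \cite{OSSW} combines a graded continuity estimate
for modelled distributions, the reconstruction theorem, a Schauder estimate
for jets, and two families of interpolation inequalities. Sauer and Smith
\cite{SS24} have since obtained Schauder estimates of this kind by a blow-up
argument, but we know of no proof that dispenses with the other steps. The
recent short proofs of global bounds for semi-linear equations
\cite{ES26,SS26} take the local theory of regularity structures as an input.
Our purpose is to prove the theorem of \cite{OSSW} directly.

\medskip

We first recall its setting. We write $\y=(s,y)$, and $z$ for the spatial
part of $\z$. The parabolic distance is $|\y-\x|:=\sqrt{|s-t|}+|y-x|$, its
open balls are $B_R(\x)$ and $B_R:=B_R(\oo)$, and $\dist_\x$ is the distance
from $\x$ to $\partial B_1$. By $\|\cdot\|_B$ we denote the supremum norm on
$B$, and $\|u\|:=\|u\|_{B_1}$. We fix an integer $n\ge2$, an exponent
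$\alpha\in(\frac{2}{n+1},\frac2n)$, an interval $I=[\Lambda,\Lambda^{-1}]$
and, depending only on $\Lambda$, an open complex disc $\mathbb D\supset I$.

The model space $\TT$ is the algebra of formal power series
$\tau=\sum_\beta\tau_\beta\sz^\beta$ in the variables
$\sz_x=(\sz_{x,1},\dots,\sz_{x,d})$ and $\sz_1,\sz_2,\dots$. Here
$\sz^\beta=\sz_x^{\beta_x}\prod_{k\ge1}\sz_k^{\beta(k)}$, and each
$\tau_\beta$ is an analytic function of $a_0\in\mathbb D$ that is real on
$I$. We set
\[
|\beta|_s:=\sum_{k\ge1}k\beta(k),\qquad
\nb\beta:=1+|\beta|_s-|\beta_x|,\qquad
|\beta|:=\alpha\nb\beta+|\beta_x|,
\]
and let $Q$ be the projection onto the monomials with index in the finite
set\footnote{For $|\beta_x|\le1$ these are the definitions of \cite{OSSW}.
For $|\beta_x|\ge2$ we have chosen the extension that respects scaling. This
does not affect the assumptions: $\BB$ is exactly the set of multi-indices
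of homogeneity less than two in \cite{OSSW}, and the condition $|\beta|>1$
has the same meaning in both conventions.}
\[
\BB:=\{\beta:\ |\beta|<2,\ |\beta_x|\le1\}.
\]
A pair $(\tau^{(0)},\tau^{(1)})\in\TT\times\TT^d$ with $\tau^{(1)}_\beta=0$
unless $|\beta|>1$ generates the element
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{k\ge0,\ \fa\in\N_0^d}\frac{1}{k!\,\fa!}
(\tau^{(0)})^k(\tau^{(1)})^\fa D^k\partial_{\sz_x}^\fa,
\qquad
D:=\sz_1\partial_{a_0}+\sum_{j\ge1}(j+1)\sz_{j+1}\partial_{\sz_j},
\end{equation}
of the structure group. A polynomial $\tau\in\TT$ in
$\sz_x,\sz_1,\dots,\sz_n$ is evaluated at $p=(v,\nu)\in\R\times\R^d$ by
\[
\tau[p]:=\sum_\beta\tau_\beta(a(v))\,\nu^{\beta_x}
\prod_{k\ge1}\Big(\frac{a^{(k)}(v)}{k!}\Big)^{\beta(k)}.
\]

\begin{assumption}\label{ass:1}
For each $\x\in B_1$ there are $\TT$-valued functions $\Pi_\x,\Pi_\x^-$ on
$\R^{1+d}$, whose components are smooth in $(\y,a_0)$, such that
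\begin{gather}
\sum_{\beta_x\ne0,\ |\beta|_s=0}\Pi_{\x\beta}(\y)\sz^\beta=\sz_x\cdot(y-x),
\label{eq:poly}\\
(\partial_t-a_0\Delta)\Pi_{\x0}=\xi,\qquad
(\partial_t-a_0\Delta)\Pi_{\x\beta}=\Pi^-_{\x\beta}\quad\text{for }\beta\ne0.
\label{eq:hierarchy}
\end{gather}
\end{assumption}

\begin{assumption}\label{ass:2}
For $\x,\y\in B_1$ there is $\Gamma_{\y\x}$ of the form \eqref{eq:Gamma},
generated by $\tau^{(0)}_{\y\x}=\Pi_\x(\y)$ and some $\tau^{(1)}_{\y\x}$, and
there is a single $q\in\TT$ with $q_\beta=0$ for $\beta_x\ne0$, such that
\begin{align}
\Gamma_{\y\x}\Pi_\y&=\Pi_\x-\Pi_\x(\y),\label{eq:recenter}\\
\Pi^-_\x(\x)&=\xi(\x)-q.\label{eq:diag}
\end{align}
Moreover, there is a finite constant $[\Pi]$ such that
\begin{equation}\label{eq:model}
\sup_{\mathbb D}|\tau^{(m)}_{\y\x,\beta}|
\le[\Pi]\,\dist_\x^{-\alpha\nb\beta}|\y-\x|^{|\beta|-m}
\end{equation}
for $\x\ne\y$ in $B_1$, $m\in\{0,1\}$, and all $\beta\in\BB$ with
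$\nb\beta\ge1$ and $|\beta|>m$.
\end{assumption}

The counter-term is
\begin{equation}\label{eq:h}
h(v):=c+\sum_{\beta\in\BB,\ \beta\ne0}(q_\beta\sz^\beta)[v,0],
\end{equation}
where $c\in\R$ is arbitrary. The formula given in \cite{OSSW} corresponds to
taking for $c$ the constant $q_0$. We call a constant universal if it
depends only on $d$, $n$, $\Lambda$ and a positive lower bound for
$(n+1)\alpha-2$. The symbols $\lesssim$ and $O(\cdot)$ refer to universal
constants.

\begin{mainthm}
Suppose that $a\in C^n(\R)$ takes values in $I$, that
$|a^{(k)}|\le\Lambda^{-1}$ for $1\le k\le n$, and that Assumptions
\ref{ass:1} and \ref{ass:2} hold. There is a universal $\eps>0$ with the
following property. If $u$ is smooth, $\|u\|\le\eps$ and
\begin{equation}\label{eq:PDE}
\partial_tu-a(u)\Delta u+h(u)=\xi\quad\text{in }B_1,
\end{equation}
then for $r\in(0,1)$ and $\x,\y\in B_{1-r}$
\begin{equation}\label{eq:main}
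r^\alpha|u(\y)-u(\x)|\lesssim(\|u\|+[\Pi])\,|\y-\x|^\alpha .
\end{equation}
More generally, for $\eta\in[\alpha,2)$ and with the Gubinelli derivative
$\nu$ defined in \eqref{eq:nu},
\begin{equation}\label{eq:higher}
r^\eta\Big|u(\y)-u(\x)-\!\!\sum_{\beta\in\BB,\,|\beta|<\eta}\!\!
(\Pi_{\x\beta}(\y)\sz^\beta)[u(\x),\nu(\x)]\Big|
\lesssim(\|u\|+[\Pi])(1\vee[\Pi])^{\frac\eta\alpha-1}|\y-\x|^\eta .
\end{equation}
\end{mainthm}

This contains the Main Theorem of \cite{OSSW}, where \eqref{eq:main} carries
an additional factor $1\vee[\Pi]$, as well as the higher order estimate that
accompanies it. The proof occupies Sections \ref{sec:model} to
\ref{sec:proof}. In Section \ref{sec:large}, which is not needed for it, we
remove the smallness of $\|u\|$, a restriction pointed out in \cite{BOS}.

\begin{remark}
Two conventions deserve comment. First, the dependence of the constants on
$(n+1)\alpha-2$ is not listed in \cite{OSSW}, but it is present in the proof
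there, which applies reconstruction with a positive exponent no larger than
this number. Second, a footnote in \cite{OSSW} permits affine errors in
\eqref{eq:hierarchy}. It is invoked there to accommodate the constant $q_0$,
and our free constant $c$ serves the same purpose. Unrestricted affine errors
would sever the only link between $q$ and $\Pi$, and the proof in \cite{OSSW}
also relies on the exact identity, both to re-expand and to bound $\Pi^-$.
\end{remark}

\subsection{The Idea of the Proof}

Truncating the model gives, at each base point $\x$, a family of profiles
$\Phi_\x[p]$ with $p\in\R^{1+d}$. In \cite{OSSW} the difference
$U_\x=u-\Phi_\x[u(\x),\nu(\x)]$ is estimated to an order below two. The heat
operator applied to $U_\x$ must then be bounded in a negative norm, and this
calls for expanding and reconstructing $a(u)\Delta u$.

We subtract from $U_\x$ its Taylor polynomial $P_\x$ of parabolic degree two,
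and estimate the remainder $V_\x$ to an order $\gamma>2$. No further
components of the model are needed, since there are no relevant homogeneities
in $[2,\gamma)$. The equation is now used only at the base point, where it
says $(\partial_t-a(u(\x))\Delta)P_\x=-c$. The rest has three steps.
\begin{enumerate}
\item Up to order $\gamma$, a profile based at $\x$ is also a profile based
at $\y$. This is Taylor's formula, and does not involve the solution.
\item Hence $V_\x-V_\y$ is a caloric polynomial, up to a small error of
order $\gamma$.
\item A function that is this close to caloric polynomials is close to a
caloric function. Consequently a bound on $V$ at scale $\rho$ implies the
same bound at scale $2\rho$. Smoothness starts the induction.
\end{enumerate}

The guiding example is Davie's treatment of rough differential equations
\cite{Dav08}, where a remainder whose order exceeds that of the operator is
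bounded by induction on the length of the interval. Expansions beyond order
two, and the analogy with \cite{Dav08}, also appear in the work of Broux,
Otto and Steele on $\Phi^4$ \cite{BOS}, there together with an expansion of
the non-linearity. The Taylor expansion in $p$ behind step (1) is taken from
\cite[Section 2]{OSSW}; the change is that we apply it to the model alone.
Step (3) is a variant of the approaches to Schauder theory of Safonov, see
\cite{Kry96}, and Trudinger \cite{Tru86}; arguments of this kind were brought
to singular equations in \cite{OW19,OSSW}. Rescaling until the model is small
is a familiar device, see for instance \cite{CG25}. No result from these
works is used below.

\section{Model Space and Structure Group}\label{sec:model}

\subsection{Homogeneities}

Throughout, we fix
\[
\gamma:=1+\tfrac12(n+1)\alpha,\qquad\text{so that}\qquad
2<\gamma<\min\{(n+1)\alpha,\ 2+\alpha,\ \tfrac52\}.
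\]
This exponent lies in a gap of the homogeneities:
\begin{equation}\label{eq:gap}
\nb\beta\ge1\ \text{ and }\ \beta\notin\BB\quad\Longrightarrow\quad
|\beta|\ge\gamma .
\end{equation}
Indeed, recall that $n\alpha<2$. If $\beta_x=0$, then $\nb\beta\ge n+1$. If
$|\beta_x|=1$, then $2\nb\beta\ge n+1$. If $|\beta_x|\ge2$, then
$|\beta|\ge2+\alpha$. We also note that for every $\beta$
\begin{equation}\label{eq:coercive}
|\beta|=\alpha(1+|\beta|_s)+(1-\alpha)|\beta_x|\ge\alpha(1+|\beta|_s).
\end{equation}

Multiplying out \eqref{eq:Gamma}, we write $\Gamma_{\y\x}\Pi_\y(\z)$ as a sum
of \emph{terms}
\begin{equation}\label{eq:term}
T=\frac1{k!\,\fa!}\,\pi_1\cdots\pi_{k+|\fa|}\,
D^k\partial_{\sz_x}^\fa\big(\Pi_{\y\beta_0}(\z)\sz^{\beta_0}\big).
\end{equation}
Here $\pi_i$ is a single summand, of index $\beta_i$, of the series
$\tau^{(0)}_{\y\x}$ if $i\le k$, and of a component of $\tau^{(1)}_{\y\x}$ if
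$i>k$. The operator $D$ raises $|\cdot|_s$ by one. Hence all monomials
$\sz^\beta$ occurring in $T$ satisfy
\begin{equation}\label{eq:add}
\nb\beta=\sum_{i\ge0}\nb{\beta_i},\qquad
|\beta_x|=\sum_{i\ge0}|\beta_{i,x}|-|\fa|,\qquad
|\beta|=\sum_{i\ge0}|\beta_i|-|\fa| .
\end{equation}
In particular $QT=T$ or $QT=0$. We call $T$ \emph{admissible} if all
$\beta_i$ belong to $\BB$, $|\fa|\le1$ and $k<n-|\beta_0|_s$. There are
finitely many admissible terms.

\begin{lemma}\label{lem:terms}
Let $T\ne0$ be a term. If $QT=T$, then $T$ is admissible. If $QT=0$ and $T$
is admissible, then $\nb{\beta_0}\ge1$ and $|\beta|\ge\gamma$.
\end{lemma}

\begin{proof}
Let $QT=T$. We have $|\beta_i|\ge\alpha$ for all $i$ and $|\beta_i|>1$ for
$i>k$, so $2>|\beta|\ge|\beta_0|+k\alpha$. By \eqref{eq:coercive} this gives
$k<n-|\beta_0|_s$. If we had $|\beta_{0,x}|\ge2$, then $|\beta_0|_s\ge1$ by
\eqref{eq:poly}, and $|\beta_0|\ge2$ by \eqref{eq:coercive}, which is
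impossible. Thus $\beta_0\in\BB$ and
$|\fa|\le|\beta_{0,x}|\le\min\{1,|\beta_0|\}$. Now \eqref{eq:add} shows
$|\beta_i|\le|\beta|$ and $|\beta_{i,x}|\le|\beta_x|$ for $i\ge1$, so that
$\beta_i\in\BB$.

Let $T$ be admissible with $QT=0$. If $\nb{\beta_0}=0$, then
$\Pi_{\y\beta_0}(\z)\sz^{\beta_0}=(z-y)_j\sz_{x,j}$ for some $j$, which is
annihilated by $D$. Then $k=0$ and $\beta$ is $\beta_0$ or $\beta_1$,
contradicting $QT=0$. Since $\nb\cdot\ge0$ on $\BB$, we conclude that
$\nb\beta\ge\nb{\beta_0}\ge1$, and \eqref{eq:gap} applies.
\end{proof}

\subsection{Rescaling}\label{sec:rescale}

Let $S\y:=\x_*+(\rho^2s,\rho y)$. Equation \eqref{eq:PDE} and the identities
\eqref{eq:poly}--\eqref{eq:diag} keep their form, with the same $a$, if we
replace $(u,\xi,q,c)$ by $(u\circ S,\rho^2\xi\circ S,\rho^2q,\rho^2c)$ and
the components of $\Pi_\x$, $\Pi_\x^-$, $\tau^{(m)}_{\y\x}$ by
\[
\rho^{-|\beta_x|}\,\Pi_{S\x,\beta}\circ S,\qquad
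\rho^{2-|\beta_x|}\,\Pi^-_{S\x,\beta}\circ S,\qquad
\rho^{m-|\beta_x|}\,\tau^{(m)}_{S\y\,S\x,\beta}.
\]
Algebraically, this is the substitution of $\sz_x/\rho$ for $\sz_x$. The
prefactor in \eqref{eq:model} becomes
$[\Pi](\rho/\dist_{S\x})^{\alpha\nb\beta}$.

Given $\delta\le1$, we say that the model is \emph{$\delta$-small} if
\eqref{eq:PDE} and both assumptions hold on $B_2$ in place of $B_1$, with
\eqref{eq:model} replaced by
\begin{equation}\label{eq:small}
\sup_{\mathbb D}|\tau^{(m)}_{\y\x,\beta}|\le\delta\,|\y-\x|^{|\beta|-m}.
\end{equation}
Thus the rescaled model is $\delta$-small provided that, for some
$\theta\le1$,
\begin{equation}\label{eq:zoom}
B_{2\rho}(\x_*)\subset B_{1-r/2},\qquad \rho\le\theta r/2,\qquad
[\Pi]\theta^\alpha\le\delta .
\end{equation}

\subsection{Profiles on $(v,\nu)$ Space}

For $p=(v,\nu)$ we define the profile
\[
\Phi_\x[p](\y):=v+(Q\Pi_\x(\y))[p]=v+\nu\cdot(y-x)+\Psi_\x[p](\y),
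\]
where $\Psi_\x$ collects the contributions of the $\beta\in\BB$ with
$\nb\beta\ge1$, cf.~\eqref{eq:poly}.

Evaluation at $p$ is multiplicative. If
$\sigma=\Pi_{\y\beta}(\z)\sz^\beta$ with $\beta\in\BB$, then $\sigma[p]$ is
affine in $\nu$ and has $n-|\beta|_s\ge1$ continuous derivatives in $v$. For
$k\le n-|\beta|_s$ the chain rule gives
\begin{equation}\label{eq:chain}
\partial_v^k\partial_\nu^\fa\,\sigma[p]=(D^k\partial_{\sz_x}^\fa\sigma)[p].
\end{equation}
If moreover $\nb\beta\ge1$, $|\nu|\le1$ and the model is $\delta$-small, then
Cauchy's estimate in $a_0$ and the bounds on $a$ give
\begin{equation}\label{eq:der}
|\partial_v^k\partial_\nu^\fa\,\sigma[p]|\lesssim\delta\,|\z-\y|^{|\beta|}.
\end{equation}
Here $|\beta|\ge\alpha+|\beta_x|$. Summing over $\beta$, we obtain for
$\y,\z\in B_2$ with $|\z-\y|\le R$
\begin{align}
|\Psi_\y[p](\z)|&\lesssim\delta R^\alpha(1+|\nu|)
&&\text{for all }p,\label{eq:size}\\
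|\Psi_\y[p](\z)-\Psi_\y[p'](\z)|
&\lesssim\delta R^\alpha\big(|v-v'|+R|\nu-\nu'|\big)
&&\text{for all $p,p'$ with }|\nu|\le1.\label{eq:lip}
\end{align}
No bound on $\nu'$ is needed in \eqref{eq:lip}, because $\Psi_\y$ is affine
in $\nu$.

\begin{lemma}[Change of base point]\label{lem:base}
Let the model be $\delta$-small, and let $\x,\y\in B_1$ with
$|\y-\x|\le R\le1$. For every $p$ with $|\nu|\le1$ there is $p'$ such that
\[
\|\Phi_\x[p]-\Phi_\y[p']\|_{B_R(\y)}\lesssim\delta R^\gamma .
\]
\end{lemma}

\begin{proof}
We may assume $\x\ne\y$. Set
\[
v':=v+(Q\tau^{(0)}_{\y\x})[p],\qquad \nu':=\nu+(Q\tau^{(1)}_{\y\x})[p].
\]
Then $|v'-v|\lesssim R^\alpha$ and $|\nu'-\nu|\lesssim1$ by \eqref{eq:poly}
and \eqref{eq:small}. Let $\z\in B_R(\y)$, $\beta_0\in\BB$ and
$\sigma=\Pi_{\y\beta_0}(\z)\sz^{\beta_0}$. We expand $\sigma[p']$ exactly in
$\nu$, and then by Taylor's formula in $v$. By \eqref{eq:chain},
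\[
\sigma[p']=\sum_{|\fa|\le1}\ \sum_{k<n-|\beta_0|_s}\frac1{k!}
(v'-v)^k(\nu'-\nu)^\fa\,(D^k\partial_{\sz_x}^\fa\sigma)[p]
+O(\delta R^\gamma).
\]
Indeed, the remainder vanishes if $\nb{\beta_0}=0$. Otherwise it is
$O(\delta R^{|\beta_0|+(n-|\beta_0|_s)\alpha})$ by \eqref{eq:der}, and this
exponent is at least $(n+1)\alpha>\gamma$ by \eqref{eq:coercive}.

We insert the definitions of $v'$ and $\nu'$, multiply out, and sum over
$\beta_0$. The main part becomes precisely the sum of $T[p]$ over all
admissible terms \eqref{eq:term}. By Lemma \ref{lem:terms}, the admissible
terms with $QT=T$ add up to $Q\Gamma_{\y\x}\Pi_\y(\z)$. For each of the
others, we have $|\pi_i[p]|\lesssim R^{|\beta_i|}$ if $i\le k$ and
$|\pi_i[p]|\lesssim R^{|\beta_i|-1}$ if $i>k$, while the last factor is
$O(\delta R^{|\beta_0|})$ by \eqref{eq:der}. So
$|T[p]|\lesssim\delta R^{|\beta|}\le\delta R^\gamma$ by \eqref{eq:add} and
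Lemma \ref{lem:terms}. Using \eqref{eq:recenter} in the second step, we
conclude that
\[
\Phi_\y[p'](\z)=v'+(Q\Gamma_{\y\x}\Pi_\y(\z))[p]+O(\delta R^\gamma)
=\Phi_\x[p](\z)+O(\delta R^\gamma).\qedhere
\]
\end{proof}

\section{Jets of Second Order}\label{sec:jets}

Let $\PP$ be the span of $1$, $x_i$, $x_ix_j$ and $t$, that is, the
polynomials of parabolic degree at most two. By scaling and equivalence of
norms, if $P\in\PP$ is expanded around $\x$, then
\begin{equation}\label{eq:coef}
\text{its coefficients of parabolic degree $k$ are }
O\big(R^{-k}\|P\|_{B_R(\x)}\big).
\end{equation}

Given a smooth solution $u$ of \eqref{eq:PDE}, we set
\begin{equation}\label{eq:nu}
\nu(\x):=\nabla u(\x)-\nabla\Psi_\x[u(\x),0](\x),\qquad
p(\x):=(u(\x),\nu(\x)),\qquad U_\x:=u-\Phi_\x[p(\x)].
\end{equation}
Derivatives never act on the base point. By \eqref{eq:model}, all summands of
$\Psi_\x$ vanish at $\x$, and those involving $\nu$ vanish to an order greater
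than one. Hence $U_\x(\x)=0$ and $\nabla U_\x(\x)=0$. The Taylor polynomial
of $U_\x$ and its remainder are therefore
\[
P_\x(\y):=\partial_tU_\x(\x)(s-t)+\tfrac12(y-x)\cdot\nabla^2U_\x(\x)(y-x),
\qquad V_\x:=U_\x-P_\x ,
\]
so that
\begin{equation}\label{eq:expansion}
u(\y)=u(\x)+\nu(\x)\cdot(y-x)+P_\x(\y)+\Psi_\x[p(\x)](\y)+V_\x(\y).
\end{equation}

Let $L_\x:=\partial_t-a(u(\x))\Delta$. By \eqref{eq:hierarchy},
\eqref{eq:diag} and \eqref{eq:h}, the value of $L_\x\Phi_\x[p(\x)]$ at $\x$
is $\xi(\x)-h(u(\x))+c$. Subtracting this from \eqref{eq:PDE} yields
\begin{equation}\label{eq:constraint}
L_\x P_\x=-c .
\end{equation}
This is our only use of the equation, and $\xi$, $q$, $\Pi^-$ will not appear
again.

We call a point $\x$ \emph{$(\kappa,\rho)$-regular} if
\[
|V_\x(\y)|\le\kappa\,\big(|\y-\x|/\rho\big)^\gamma
\qquad\text{for all }\y\in B_\rho(\x).
\]
The rescaling of Section \ref{sec:rescale} replaces $\nu$ by
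$\rho\,\nu\circ S$ and $V_\x$ by $V_{S\x}\circ S$. It thus turns
$(\kappa,\rho)$-regular points into $(\kappa,1)$-regular ones. The goal of
this section is the following statement.

\begin{contlem}
Let $\kappa^2\le\delta\le\kappa$, with $\kappa$ below a small universal
constant. Suppose that the model is $\delta$-small, that
$\osc_{B_2}u\le\delta$, and that all points of $B_1$ are
$(\kappa,1)$-regular. Then for all $R\le\frac12$ and $\y\in B_R$ there is
$P\in\PP$ with
\[
L_\oo P=0\qquad\text{and}\qquad
\|V_\oo-V_\y-P\|_{B_R(\y)}\lesssim\delta R^\gamma .
\]
\end{contlem}

\subsection{Bounds on the Coefficients}

\begin{lemma}\label{lem:coef}
Let the model be $\delta$-small, with $\delta$ below a small universal
constant. Let $\x\in B_1$ be $(\kappa,1)$-regular and
$M:=\osc_{B_2}u+\delta+\kappa$. Then $\nu(\x)$ and the coefficients of $P_\x$
are $O(M)$, and for $\y\in B_1(\x)$
\[
|U_\x(\y)|\lesssim M|\y-\x|^2,\qquad |u(\y)-u(\x)|\lesssim M|\y-\x|^\alpha .
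\]
\end{lemma}

\begin{proof}
By \eqref{eq:expansion} and \eqref{eq:size}, the polynomial
$\nu(\x)\cdot(y-x)+P_\x(\y)$ is $O(M+\delta|\nu(\x)|)$ on $B_1(\x)$. By
\eqref{eq:coef} so are its coefficients. These include $\nu(\x)$, so the term
$\delta|\nu(\x)|$ can be absorbed. The two estimates now follow from
$U_\x=P_\x+V_\x$ and from \eqref{eq:expansion}, \eqref{eq:size}.
\end{proof}

\subsection{Proof of the Continuity Lemma}

All norms are taken on $B_R(\y)\subset B_{2R}\subset B_1$. Lemma
\ref{lem:coef} holds at $\oo$ and at $\y$ with $M\le3\kappa$; in particular
$|\nu(\oo)|,|\nu(\y)|\le1$. Let $p'$ be given by Lemma \ref{lem:base} for
$\x=\oo$ and $p=p(\oo)$, and set
\[
\ell(\z):=u(\y)-v'+(\nu(\y)-\nu')\cdot(z-y).
\]
Then $U_\oo-U_\y=\Phi_\y[p(\y)]-\Phi_\oo[p(\oo)]=\ell+E$, where
\[
E:=\big(\Psi_\y[p(\y)]-\Psi_\y[p']\big)+\big(\Phi_\y[p']-\Phi_\oo[p(\oo)]\big).
\]
By \eqref{eq:lip}, \eqref{eq:coef} and Lemma \ref{lem:base},
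\begin{equation}\label{eq:E}
\|E\|\lesssim\delta R^\alpha\|\ell\|+\delta R^\gamma .
\end{equation}
Lemma \ref{lem:coef} gives $\|\ell+E\|\le\|U_\oo\|+\|U_\y\|\lesssim R^2$. As
$\delta$ is small, \eqref{eq:E} implies first $\|\ell\|\lesssim R^2$, and then
$\|E\|\lesssim\delta R^\gamma$, because $2+\alpha>\gamma$.

We have shown that $V_\oo-V_\y=\ell+P_\y-P_\oo+O(\delta R^\gamma)$. By
\eqref{eq:constraint} at $\oo$ and at $\y$,
\[
b:=L_\oo(\ell+P_\y-P_\oo)=(L_\oo-L_\y)P_\y
=\big(a(u(\y))-a(u(\oo))\big)\Delta P_\y .
\]
Lemma \ref{lem:coef} bounds this constant by
$|b|\lesssim\kappa^2R^\alpha\le\delta R^{\gamma-2}$. Since the time
coordinate $t$ satisfies $|t|\le4R^2$ on $B_{2R}$, the polynomial
$P:=\ell+P_\y-P_\oo-bt$ has both required properties. \qed

\section{Caloric Approximation and Proof of the Main Theorem}
\label{sec:proof}

\subsection{Approximation by Caloric Polynomials}

Fix $\varphi\in C_c^\infty(B_1)$ with $\int\varphi P=P(\oo)$ for all
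$P\in\PP$; these are finitely many independent linear conditions. Let
$w_\lambda(\x):=\int w(t+\lambda^2s,x+\lambda y)\varphi(\y)\,d\y$. Then
$P_\lambda=P$ for $P\in\PP$. Hence, for every continuous $w$, every
$P\in\PP$ and every $a_0\in I$,
\begin{equation}\label{eq:moll}
|(w_\lambda-w)(\x)|+\lambda^2|(\partial_t-a_0\Delta)(w_\lambda-P)(\x)|
\lesssim\|w-P\|_{B_\lambda(\x)} .
\end{equation}
All the linear theory we need is the following statement about a single
function.

\begin{proposition}\label{prop:caloric}
There is a universal $\omega>0$ with the following property. Let
$L=\partial_t-a_0\Delta$ with $a_0\in I$, and let $w$ be a continuous
function on $B_2$ such that
\begin{itemize}
\item[(i)] $|w(\y)|\le|\y|^\gamma$ for $\y\in B_1$;
\item[(ii)] $\|w-P\|_{B_2}\le\omega$ for some $P\in\PP$;
\item[(iii)] for all $R\le\frac12$ and $\y\in B_R$ there is $P\in\PP$ with
$LP=0$ and
\[
|w(\z)-P(\z)|\le|\z-\y|^\gamma+\omega R^\gamma\qquad\text{for }\z\in B_R(\y).
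\]
\end{itemize}
Then $|w(\y)|\le(|\y|/2)^\gamma$ for $\y\in B_2$.
\end{proposition}

\begin{proof}
Let $\sigma,\theta,\mu\in(0,\frac12)$, to be chosen below, and set
$\omega:=\mu^\gamma$. Fix $r\in(0,2]$ and let $R:=r/\theta$. It suffices to
show $\|w\|_{B_r}\le(r/2)^\gamma$.

\medskip

{\sc Step 1.} We claim that there is $P\in\PP$ with
\begin{equation}\label{eq:excess}
\|w-P\|_{B_r}\lesssim(\theta^3+\mu^{\gamma-2})R^\gamma .
\end{equation}
For $R>\frac12$ this follows from (ii). For $R\le\frac12$ we take
$\lambda:=\mu R$, so that $\omega R^\gamma=\lambda^\gamma$. Then (iii) and
\eqref{eq:moll} give
\[
\|w_\lambda-w\|_{B_R}\lesssim\lambda^\gamma,\qquad
\|Lw_\lambda\|_{B_R}\lesssim\lambda^{\gamma-2}.
\]
Let $g$ be the space-time convolution of $1_{B_R}Lw_\lambda$ with the heat
kernel of $L$. It satisfies
$|g|\le2R^2\|Lw_\lambda\|_{B_R}\lesssim\mu^{\gamma-2}R^\gamma$. Thus
$\bar w:=w_\lambda-g$ solves $L\bar w=0$ in $B_R$, with
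$\|w-\bar w\|_{B_R}\lesssim\mu^{\gamma-2}R^\gamma$ and, by (i),
$\|\bar w\|_{B_R}\lesssim R^\gamma$. By the interior derivative estimates for
the heat equation, $\bar w$ differs on $B_{\theta R}$ from its Taylor
polynomial $P\in\PP$ at $\oo$ by $O(\theta^3R^\gamma)$. This proves
\eqref{eq:excess}.

\medskip

{\sc Step 2.} We remove the polynomial. By \eqref{eq:coef}, and by (i) on
$B_{\sigma r}\subset B_1$,
\[
\|P\|_{B_r}\lesssim\sigma^{-2}\|P\|_{B_{\sigma r}}
\le\sigma^{-2}\big((\sigma r)^\gamma+\|w-P\|_{B_r}\big).
\]
Together with \eqref{eq:excess} this gives
\[
r^{-\gamma}\|w\|_{B_r}\lesssim
\sigma^{\gamma-2}+\sigma^{-2}\theta^{3-\gamma}
+\sigma^{-2}\theta^{-\gamma}\mu^{\gamma-2}.
\]
Since $2<\gamma<\frac52$, we obtain $r^{-\gamma}\|w\|_{B_r}\le2^{-\gamma}$ by
choosing first $\sigma$, then $\theta$, and then $\mu$ small.
\end{proof}

\subsection{Application to the Remainder}

\begin{corollary}\label{cor:double}
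There is a universal $\eps_0\in(0,1)$ with the following property. Let
$0<\kappa\le\eps_0$ and $\delta=\eps_0\kappa$. If the model is
$\delta$-small, $\osc_{B_2}u\le\delta$, and all points of $B_1$ are
$(\kappa,1)$-regular, then $\oo$ is $(\kappa,2)$-regular.
\end{corollary}

\begin{proof}
We have $\kappa^2\le\delta\le\kappa$, so Lemma \ref{lem:coef} and the
Continuity Lemma apply if $\eps_0$ is small. We use Proposition
\ref{prop:caloric} with $w=V_\oo/\kappa$ and $L=L_\oo$. Condition (i) is the
regularity of $\oo$. By \eqref{eq:expansion}, $V_\oo$ agrees modulo $\PP$
with $u-u(\oo)-\Psi_\oo[p(\oo)]$, which is $O(\delta)$ on $B_2$ by
\eqref{eq:size}. This gives (ii) once $\delta/\kappa=\eps_0$ is small
compared to $\omega$. In the same way, (iii) follows from the Continuity
Lemma and the regularity of $\y$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:final}

Let $\eps:=\eps_0^2/3$, and let $\theta$ be the largest number in $(0,1]$
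with $[\Pi]\theta^\alpha\le\eps$. We set
\[
\delta:=2\|u\|+[\Pi]\theta^\alpha\le\eps_0^2,\qquad
\kappa:=\delta/\eps_0,\qquad \rho_0:=\theta r/8 .
\]
We may assume $\delta>0$, since otherwise $u$, $\Psi$ and $\nu$ vanish. Fix
$\x\in B_{1-r}$. For $\rho\le\rho_0$ we consider the statement
\[
H(\rho):\qquad\text{all points of $B_{2\rho_0-\rho}(\x)$ are
$(\kappa,\rho)$-regular.}
\]

{\sc Step 1.} We claim that $H(\rho)$ holds for all sufficiently small
$\rho$. Let $\x_*\in B_{1-r/2}$. By \eqref{eq:recenter} we have
$\Pi_{\x_*}=\Gamma_{\oo\x_*}\Pi_\oo+\Pi_{\x_*}(\oo)$. By Lemma
\ref{lem:terms}, each $\Pi_{\x_*\beta}$ with $\beta\in\BB$ is therefore a
linear combination of $1$ and of the fixed smooth functions
$\partial_{a_0}^k\Pi_{\oo\beta_0}$, where $k<n$ and $\beta_0\in\BB$. By
\eqref{eq:model}, the coefficients are bounded uniformly in $\x_*$ and
$a_0\in I$. Hence $\nu(\x_*)$, and each derivative of $U_{\x_*}$ on $B_1$,
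is bounded uniformly in $\x_*$. Taylor's formula gives
$|V_{\x_*}(\y)|\le C|\y-\x_*|^3$ on $B_{r/2}(\x_*)$, with a constant $C$
that is not universal but does not depend on $\x_*$. So $\x_*$ is
$(\kappa,\rho)$-regular as soon as $\rho\le\rho_0$ and $C\rho^3\le\kappa$.

\medskip

{\sc Step 2.} We claim that $H(\rho)$ implies $H(2\rho)$ for
$2\rho\le\rho_0$. Let $\x_*\in B_{2\rho_0-2\rho}(\x)$. By $H(\rho)$, all
points of $B_\rho(\x_*)$ are $(\kappa,\rho)$-regular. Moreover,
\eqref{eq:zoom} holds and $\osc_{B_1}u\le\delta$. After rescaling around
$\x_*$ by $\rho$, Corollary \ref{cor:double} shows that $\x_*$ is
$(\kappa,2\rho)$-regular.

\medskip

{\sc Step 3.} Starting from $\rho=2^{-j}\rho_0$ with $j$ large, we obtain
$H(\rho_0)$. In particular $\x$ is $(\kappa,\rho_0)$-regular. Let $\y\in B_1$
and $\zeta:=|\y-\x|/\rho_0$. Lemma \ref{lem:coef}, rescaled around $\x$ by
$\rho_0$, gives
\[
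\rho_0|\nu(\x)|\lesssim\kappa,\qquad\text{and}\qquad
|U_\x(\y)|\lesssim\kappa\zeta^2\quad\text{if }\zeta<1 .
\]
The first of these bounds, \eqref{eq:poly}, and \eqref{eq:model} with
$\dist_\x\ge r$ give, for every value of $\zeta$,
\[
\big|(\Pi_{\x\beta}(\y)\sz^\beta)[p(\x)]\big|\lesssim\kappa\zeta^{|\beta|}
\qquad\text{for }\beta\in\BB .
\]
If $\zeta<1$, the expression inside the absolute value in \eqref{eq:higher}
is $U_\x(\y)$ plus the summands with $|\beta|\ge\eta$. If $\zeta\ge1$, we
estimate it summand by summand, using $|u(\y)-u(\x)|\le\kappa$. In both cases
it is $O(\kappa\zeta^\eta)$, so the left-hand side of \eqref{eq:higher} is
$O(\kappa\theta^{-\eta}|\y-\x|^\eta)$.

Finally, either $\theta=1$ and $\kappa\lesssim\|u\|+[\Pi]$, or
$\theta^{-\alpha}=[\Pi]/\eps$ and
$\kappa\theta^{-\eta}\lesssim[\Pi]^{\eta/\alpha}$. This proves
\eqref{eq:higher}. For $\eta=\alpha$ the sum in \eqref{eq:higher} is empty,
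and we obtain \eqref{eq:main}. \qed

\section{Large Solutions}\label{sec:large}

Smallness of $u$ entered the induction only through the bound on
$\osc_{B_2}u$ in Corollary \ref{cor:double}. This bound can be produced at
each step by the theorem of Krylov and Safonov \cite{KS80}, which we use in
the following form. There is $\vartheta=\vartheta(d,\Lambda)\in(0,1)$ such
that for all $N\ge8$, all smooth $w$ and all measurable $b$ with values in
$I$,
\begin{equation}\label{eq:KS}
\osc_{B_2}w\lesssim N^{-\vartheta}
\big(\|w\|_{B_N}+N^2\|\partial_tw-b\Delta w\|_{B_N}\big).
\end{equation}

\begin{proposition}
Assume the hypotheses of the Main Theorem, except for $\|u\|\le\eps$. Then,
with a universal exponent $m$, we have for $r\in(0,1)$ and
$\x,\y\in B_{1-r}$
\[
r^\alpha|u(\y)-u(\x)|\lesssim(1+\|u\|)^m(1+[\Pi])\,|\y-\x|^\alpha .
\]
\end{proposition}

\begin{proof}
Let $K:=1+\|u\|$. With a large universal constant $C_0$ we set
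\[
\kappa:=\eps_0,\qquad N:=C_0K^{1/\vartheta},\qquad
\lambda:=N^{-2/(\gamma-2)},\qquad \delta:=\eps_0^2\lambda^\gamma/K .
\]

{\sc Step 1.} Suppose that, after rescaling, the model is $\delta$-small on
$B_{N+2}$ in place of $B_2$, and that all points of $B_N$ are
$(\kappa,1)$-regular. We claim that $\oo$ is $(\kappa,2)$-regular.

For $\x\in B_N$, Lemma \ref{lem:coef} centered at $\x$ gives
$|\nu(\x)|\lesssim K$. Hence the last two terms of \eqref{eq:expansion} are
$O(\lambda^\gamma)$ on $B_\lambda(\x)$. By \eqref{eq:moll} and
\eqref{eq:constraint},
\[
|u_\lambda-u|+|(\partial_t-a(u)\Delta)u_\lambda+c|
\lesssim\lambda^{\gamma-2}=N^{-2}\qquad\text{on }B_N .
\]
Take $\chi\in C_c^\infty(B_N)$ with $\chi(\oo)>2\|u_\lambda\|_{B_N}$ and
$|\partial_t\chi|+|\Delta\chi|\lesssim KN^{-2}$. Each of the functions
$\chi\pm u_\lambda$ attains its maximum inside $B_N$, and there
$(\partial_t-a(u)\Delta)(\chi\pm u_\lambda)\ge0$. This shows
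$|c|\lesssim KN^{-2}$. Now \eqref{eq:KS} with $w=u_\lambda$ and $b=a(u)$
yields $\osc_{B_2}u\lesssim KN^{-\vartheta}=C_0^{-\vartheta}$. We fix $C_0$
so that $\osc_{B_2}u\le\eps_0^2$. The model is in particular
$\eps_0^2$-small, so Corollary \ref{cor:double} proves the claim.

\medskip

{\sc Step 2.} Let $\theta$ be the largest number in $(0,1]$ with
$[\Pi]\theta^\alpha\le\delta$, and let $\rho_0:=\theta r/(8N)$. We repeat the
induction of Section \ref{sec:final}, now with the ball
$B_{N(2\rho_0-\rho)}(\x)$ in $H(\rho)$ and with the above claim in place of
Corollary \ref{cor:double}. All balls involved lie in
$B_{4N\rho_0}(\x)\subset B_{1-r/2}$, so the rescaled models are
$\delta$-small. We find that $\x$ is $(\kappa,\rho_0)$-regular. Hence
$|u(\y)-u(\x)|\lesssim K(|\y-\x|/\rho_0)^\alpha$, by Lemma \ref{lem:coef} if
$|\y-\x|<\rho_0$ and trivially otherwise. It remains to note that
$(r/\rho_0)^\alpha\lesssim N(1+[\Pi]/\delta)$, and that $N$ and $1/\delta$
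are universal multiples of universal powers of $K$.
\end{proof}

\end{document}
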